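\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Cc}{C_{\mathsf c}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The Meyer Property in Fourier Analysis]{On the Role of the Meyer Property in the Fourier Analysis of Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

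\begin{abstract}
Strungaru proved that a Fourier transformable measure supported in a Meyer set has a generalized Eberlein decomposition, has a norm almost periodic Fourier transform, and is a linear combination of positive definite measures. We turn this theorem into a characterisation. A Delone set $\Lambda\subset\RR^d$ of finite local complexity is Meyer if and only if all Fourier transformable measures on $\Lambda-\Lambda$ have the second property, and if and only if they all have the third. For recurrent $\Lambda$, the same holds for the decomposition into translation bounded measures. We also extend the decomposition, in all second countable locally compact Abelian groups, to every support with locally finite Bohr closure. Finally, we show that all three conclusions fail for measures supported in a suitable Delone set of finite local complexity.
\end{abstract}

\maketitle

\section{Introduction}

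The diffraction of a point set $\Lambda$ is the Fourier transform $\widehat\gamma$ of its autocorrelation $\gamma$, see \cite{TAO}. When $\Lambda$ has finite local complexity, $\gamma$ is a positive definite measure on the locally finite set $\Lambda-\Lambda$. One would like to read off the three terms in the Lebesgue decomposition
\[
\widehat\gamma=(\widehat\gamma)_{pp}+(\widehat\gamma)_{ac}+(\widehat\gamma)_{sc}
\]
from $\gamma$ itself. If each term is the Fourier transform of a measure, one says that $\gamma$ has a \textbf{generalized Eberlein decomposition}.

Strungaru \cite[Thm.~9.1]{NS20} proved three facts about a Fourier transformable measure $\gamma$ supported in a Meyer set. It has a generalized Eberlein decomposition, whose terms stay in any model set with compact window that contains the Meyer set. The measure $\widehat\gamma$ and its three components are norm almost periodic. Moreover, $\gamma$ is a linear combination of positive definite measures. Explicit almost periods and finer decompositions were later obtained in \cite{NS21}, again for subsets of model sets.

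Less is known for other supports. Lenz and Strungaru \cite{LS} control the supports in the two-term decomposition, dual to $(\widehat\gamma)_{pp}+(\widehat\gamma)_c$, under finite local complexity. Spindeler and Strungaru \cite{SS} obtain the three terms on $\RR^d$ as tempered distributions, and ask whether they are always measures. Whether the positive definite measures span the Fourier transformable ones is a question going back to \cite{AG}, and is recorded as \cite[Conj.~8.1]{NS20}.

\smallskip
Our aim is to determine how much of the Meyer property these results need. We first show that the decomposition needs much less. By Theorem~\ref{T-Bohr}, it exists, and the three components of $\widehat\gamma$ are strongly almost periodic, as soon as the Bohr closure of $\supp(\gamma)$ is locally finite. This contains \cite[Thm.~4.1]{NS20}, and it covers modulated crystals and all finite unions of deformed model sets.

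On difference sets, the natural supports in diffraction, the Meyer property turns out to be necessary. Let $\Lambda\subset\RR^d$ be \emph{any} Delone set of finite local complexity which is not Meyer. Then $\Lambda-\Lambda$ carries a positive definite measure whose transform is not norm almost periodic (Theorem~\ref{T-NAP}). It also carries a Fourier transformable measure outside the span of the positive definite measures (Theorem~\ref{T-PD}). If $\Lambda$ is recurrent, then $\Lambda-\Lambda$ carries a positive and positive definite measure with no decomposition into translation bounded terms (Theorem~\ref{T-rec}). If $\Lambda$ is repetitive and not even topologically conjugate to a Meyer set, there is a positive definite measure on $\Lambda-\Lambda$ with no decomposition at all (Theorem~\ref{T-conj}).

In these examples $\Lambda-\Lambda$ is not uniformly discrete, so one may still hope that Strungaru's theorem holds for all uniformly discrete supports. Theorem~\ref{T-FLC} shows that each of its three conclusions fails on the vertex set of a tiling of the line by two intervals. In particular, the two questions above have negative answers even when the support has finite local complexity.

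The characterisation of Meyer sets is stated in Theorem~\ref{T-main}. The cases which remain open are listed in Remark~\ref{R-open}.

\smallskip
Here is the strategy. For Theorem~\ref{T-Bohr} we adapt to unbounded measures the localisation in the Bohr topology which Meyer \cite{Mey68} introduced for Riesz sets. For the converse results we start from the path argument of Lagarias \cite{Lag}. Combined with Birkhoff recurrence, it shows that $\Lambda-\Lambda$ contains translates of cubes $\{0,u_1\}+\dots+\{0,u_m\}$ with $u_j\to0$. These cubes carry infinitely many trigonometric polynomials with almost disjoint supports, which we add after moving their spectra apart. Singular parts are produced by Riesz products. To reach a uniformly discrete support, we approximate one bounded function in $L^1$ by many polynomials with disjoint spectra. This last step is related to the failure of Ingham's inequality for $p\ne2$, for which see Bonami and R\'ev\'esz \cite{BR}.

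\section{Definitions and Notations}

We refer to \cite{AG,BF,MoSt} for the Fourier theory of measures. Let $G$ be a second countable locally compact Abelian group, and let $K_2(G)$ be the span of the functions $f*g$ with $f,g\in\Cc(G)$. We write $\check g(\chi)=\int g\chi$.

\begin{definition}
A Radon measure $\gamma$ on $G$ is \textbf{Fourier transformable} if there is a measure $\widehat\gamma$ on $\widehat G$ with $\check g\in L^1(|\widehat\gamma|)$ and $\gamma(g)=\widehat\gamma(\check g)$ for all $g\in K_2(G)$. A \textbf{generalized Eberlein decomposition} of $\gamma$ is a decomposition $\gamma=\gamma^{pp}+\gamma^{ac}+\gamma^{sc}$ into Fourier transformable measures with $\widehat{\gamma^\alpha}=(\widehat\gamma)_\alpha$.
\end{definition}

The measures $\gamma$ and $\widehat\gamma$ determine each other, so the decomposition is unique if it exists. The measure $\widehat\gamma$ is \textbf{translation bounded}, meaning that $\sup_t|\widehat\gamma|(t+K)<\infty$ for compact $K$. A measure is positive definite exactly when it has a positive Fourier transform. A positive and positive definite measure is translation bounded \cite[Prop.~4.4]{BF}. A measure $\mu$ is \textbf{strongly almost periodic} if $\mu*\varphi$ is Bohr almost periodic for all $\varphi\in\Cc$. The transform of a pure point Fourier transformable measure has this property \cite[Cor.~11.1]{GA}.

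\smallskip
Outside Section~\ref{S-Bohr} we work in $\RR^d$. We denote the closed unit ball by $B$, identify locally integrable functions with measures, and put
\[
\|\mu\|=\sup_{t}|\mu|(t+B)\,.
\]
A translation bounded measure $\mu$ is \textbf{norm almost periodic} if $\{\tau:\|T_\tau\mu-\mu\|<\eps\}$ is relatively dense for each $\eps>0$, where $T_\tau$ is translation. This property passes to $\mu_{pp},\mu_{ac},\mu_{sc}$ and implies strong almost periodicity.

Let $e_x(t)=e^{-2\pi i x\cdot t}$. A \textbf{polynomial} is a finite sum $P=\sum c_xe_x$. It is the transform of $\check P=\sum c_x\delta_x$. We write $\spec P=\supp\check P$ and $\deg P=\max\{|x|:x\in\spec P\}$, with $\deg 0=0$.

A measure on $\RR^d$ is Fourier transformable if and only if it is a tempered distribution whose distributional transform is a translation bounded measure, and the two transforms then agree \cite[Thm.~5.2]{NS20b}. In particular,
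\begin{equation}\label{E-conv}
(\widehat\gamma*\psi)(t)=\int\check\psi(x)e_x(t)\dd\gamma(x)\qquad\text{whenever }\check\psi\in\Cc^\infty(\RR^d)\,.
\end{equation}
We fix an even Schwartz function $\psi_0>0$ with $\int\psi_0=1$ and $\supp\check\psi_0\subseteq B$. Thus $\int\psi_0P=0$ whenever $\spec P\cap B=\emptyset$.

Let $\cB$ be the uniform closure of the algebra of Fourier transforms of finite measures. It contains the Bohr almost periodic functions. Every $h\in\cB$ has a \textbf{uniform mean} $M(h)$: its averages over balls converge to $M(h)$ as the radius grows, uniformly in the centre.

\begin{lemma}\label{L-limit}
Let $\gamma_n$ be Fourier transformable, with $\sup_n\|\widehat{\gamma_n}\|<\infty$ and $\gamma_n\to\gamma$ vaguely. Then $\gamma$ is Fourier transformable, and $\widehat{\gamma_n}\to\widehat\gamma$ vaguely and as tempered distributions.
\end{lemma}
\begin{proof}
Each subsequence of $(\widehat{\gamma_n})$ has a further subsequence which converges vaguely to a translation bounded measure $\mu$. By the uniform bound, it also converges on Schwartz functions. Hence $\gamma(g)=\mu(\check g)$ for $g\in\Cc^\infty(\RR^d)$, and the result just quoted gives $\mu=\widehat\gamma$.
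\end{proof}

A Delone set $\Lambda\subset\RR^d$ has \textbf{finite local complexity} (FLC) if $\Lambda-\Lambda$ is locally finite. It is a \textbf{Meyer set} if $\Lambda-\Lambda\subseteq\Lambda+F$ for some finite $F$. In this case $\Lambda-\Lambda$ is a Delone subset of a model set, and is again Meyer \cite{Mey72,Lag}.

\begin{definition}
A finite set $F$ \textbf{embeds} in $E\subseteq\RR^d$ if $\{p:p+F\subseteq E\}$ is unbounded. A set $\Lambda$ is \textbf{recurrent} if each of its finite subsets embeds in $\Lambda$.
\end{definition}

Every repetitive FLC Delone set is recurrent.

\section{On the generalized Eberlein decomposition beyond Meyer sets}\label{S-Bohr}

The \textbf{Bohr closure} of $S\subseteq G$ is the set of points of $G$ whose image in the Bohr compactification $bG$ lies in the closure of the image of $S$.

Let $A(G)$ be the Fourier algebra, with norm $\|g\|_A=\|\check g\|_1$, and let $A_c$ consist of its compactly supported elements. We use three standard facts \cite[Sect.~2.6]{Rud}. The Fourier algebra separates compact sets from disjoint closed sets. An element of $A(G)$ which vanishes on a finite set is a limit of elements vanishing near that set. Each compact set admits some $k\in K_2(G)$ equal to $1$ on it (see also \cite[Lemma~3.1]{NS20}).

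\begin{theorem}\label{T-Bohr}
Let $\gamma$ be a Fourier transformable measure on $G$, and suppose that the Bohr closure $E$ of $\supp(\gamma)$ is locally finite. Then $\gamma$ has a generalized Eberlein decomposition with all terms supported in $E$, and $(\widehat\gamma)_{pp},(\widehat\gamma)_{ac},(\widehat\gamma)_{sc}$ are strongly almost periodic. If $\delta_E=\sum_{x\in E}\delta_x$ is translation bounded, so are the three terms.
\end{theorem}
\begin{proof}
Put $\mu=\widehat\gamma$ and fix $\alpha\in\{pp,ac,sc\}$. For compact $K$, the map $f\mapsto\check f$ sends the continuous functions supported in $K$ into $L^2(|\mu|)$. It is bounded for the sup norm, by the closed graph theorem. Multiplication by a character preserves that norm, so
\[
C_k:=\sup_{\chi}\int|\check k(\xi-\chi)|\dd|\mu|(\xi)<\infty\qquad\text{for }k\in K_2(G)\,.
\]
If $g\in A_c$ and $k=1$ on $\supp(g)$, then $\check g=\check g*\check k$. Fubini's theorem gives
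\begin{equation}\label{E-Ac}
\sup_\chi\int|\check g(\xi-\chi)|\dd|\mu|(\xi)\le C_k\|g\|_A\,,\qquad
\mu(\check g)=\int\check g(\chi)\gamma(\overline\chi k)\dd\chi=\gamma(g)\,.
\end{equation}
Define $S(g)=\mu_\alpha(\check g)$ for $g\in A_c$.

Suppose first that $\supp(g)\cap E=\emptyset$. Separation in $A(bG)$ gives $h=\sum_ja_j\overline{\chi_j}$ with $\sum|a_j|<\infty$, equal to $1$ on $\supp(g)$ and to $0$ on $\supp(\gamma)$. Let $\kappa=\sum_ja_j\delta_{-\chi_j}$. By \eqref{E-Ac},
\[
(\kappa*\nu)(\check f)=\nu\bigl((hf)^\vee\bigr)\qquad\text{for }f\in A_c,\ \nu\in\{\mu,\mu_\alpha\}\,,
\]
with absolute convergence. For $\nu=\mu$ the right side is $\gamma(hf)=0$. So $\kappa*\mu$ is the transform of the zero measure, and vanishes. As $\kappa$ is pure point, $\kappa*\mu_\alpha=(\kappa*\mu)_\alpha=0$. Therefore $S(g)=S(hg)=0$.

Suppose next only that $g=0$ on $E$, and take $k$ as above. We can write $g=\lim g_n$ in $A(G)$, with $g_n$ vanishing near the finite set $E\cap\supp(k)$. Then $S(kg_n)=0$, and $kg_n\to g$ with supports in a fixed compact set. By \eqref{E-Ac}, $S(g)=0$.

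For $x\in E$, let $g_x$ be the translate by $x$ of $f*\tilde f$, where $\tilde f(y)=\overline{f(-y)}$. Here $f\in\Cc(G)$ has $\|f\|_2=1$, and its support is so small that $g_x$ vanishes on $E\setminus\{x\}$ and $f*\tilde f$ is supported in a fixed compact neighbourhood of $0$. For any $g\in A_c$, the function $g-\sum_{x\in E}g(x)g_x$ vanishes on $E$. Hence the measure
\[
\gamma^\alpha=\sum_{x\in E}S(g_x)\delta_x
\]
satisfies $\gamma^\alpha(g)=\mu_\alpha(\check g)$, which says that $\widehat{\gamma^\alpha}=\mu_\alpha$. As $\gamma^\alpha$ is pure point, $\mu_\alpha$ is strongly almost periodic. Finally $|\check g_x|=|\check f|^2$, so \eqref{E-Ac} for $f*\tilde f$ bounds $|S(g_x)|$ independently of $x$.
\end{proof}

\begin{corollary}\label{C-deformed}
Let $E$ be a finite union of sets of the form
\[
\{x+\vartheta(x^\star):(x,x^\star)\in\cL,\ x^\star\in W\}\,,
\]
where $(G,H,\cL)$ is a cut and project scheme, $W\subseteq H$ is compact and $\vartheta:W\to G$ is continuous. The schemes may be different. Then every Fourier transformable measure on $E$ has a generalized Eberlein decomposition into translation bounded measures on $E$.
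\end{corollary}
\begin{proof}
The homomorphism $y\mapsto(y,0)+\cL$ into the compact group $(G\times H)/\cL$ extends to $bG$. The displayed set is the preimage in $G$ of the compact set $\{(\vartheta(w),-w)+\cL:w\in W\}$. So it is Bohr closed, and so is $E$. Since $\vartheta(W)$ is compact, $\delta_E$ is translation bounded.
\end{proof}

A single set with $\vartheta=0$ gives \cite[Thm.~4.1]{NS20}. With $H=W=\RR/\ZZ$ we get the modulated lattices $\{n+c\sin(2\pi\beta n):n\in\ZZ\}$, $\beta$ irrational.

\section{A Cube Lemma for sets which are not Meyer}

For a sequence $(u_j)$ in $\RR^d$ we write $C_m=\{0,u_1\}+\dots+\{0,u_m\}$.

\begin{lemma}[Cube Lemma]\label{L-cube}
Let $\Lambda\subset\RR^d$ be an FLC Delone set which is not Meyer, let $\Delta=\Lambda-\Lambda$, and let $L$ be the group generated by $\Delta$. For each $n\ge1$ there are a translate $A\ni0$ of an $n$-point subset of $\Lambda$, and a sequence $u_j\to0$ in $L\setminus\{0\}$, such that $\bigcup_mC_m$ is bounded, $\#C_m=2^m$, and $A+C_m$ embeds in $\Delta$ for every $m$.
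\end{lemma}
\begin{proof}
Choose $r>0$ and a map $x\mapsto[x]$ from $\RR^d$ to $\Lambda$ which fixes $\Lambda$ pointwise and satisfies $|x-[x]|\le r$. Put
\[
V_z=\{[b+z]-[b]:b\in\RR^d\}\subseteq\Delta\cap(z+2rB)\,.
\]
Let $\Theta=\Delta\cap(2r+1)B$ and $\Phi=\Theta-\Theta$, which are finite. Join two points of $V_z$ if their difference is in $\Phi$. Moving $b$ in steps of length at most $1$ shows that this graph is connected.

If $z\in\Delta$, then $V_z$ contains both $z$ and $[z]-[0]$. A bound $\#V_z\le N$ for all $z$ would thus give $\Delta\subseteq\Lambda-[0]+\Phi+\dots+\Phi$, with $N$ copies of $\Phi$, and $\Lambda$ would be Meyer. So the graphs $V_z$ are arbitrarily large. Their degrees are bounded, so they contain arbitrarily long simple paths.

Choose $R$ with $\#((\Lambda-x)\cap RB)\ge n$ for all $x\in\Lambda$. Write each $v\in\Delta$ as $x-x'$ with $x,x'\in\Lambda$, and put $A(v)=(\Lambda-x)\cap RB$. Then $v+A(v)\subseteq\Delta$, and $A(v)$ takes finitely many values. Encode a simple path $v_0,\dots,v_N$ by the word with letters $(v_{i+1}-v_i,A(v_i))$, $0\le i<N$. The one-sided sequences all of whose finite subwords are such codes form a non-empty compact shift invariant set. By Birkhoff's theorem, it contains a recurrent sequence $(y_i,A_i)_{i\ge0}$. The sums $s_i=y_0+\dots+y_{i-1}$, with $s_0=0$, are distinct and lie in $4rB$.

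Choose inductively $n_j>N_{j-1}:=n_1+\dots+n_{j-1}$ such that the letters at $i$ and $n_j+i$ agree for $0\le i\le N_{j-1}$. Put $u_j=s_{n_j}$. Induction on $\max J$ gives
\[
s_i=\sum_{j\in J}u_j\quad\text{and}\quad A_i=A_0\qquad\text{for } i=\sum_{j\in J}n_j\,.
\]
Hence $\#C_m=2^m$ and $C_m\subseteq4rB$, and $p_m+A_0+C_m\subseteq\Delta$ for some $p_m$. Bounded subsums force $\sum|u_j|<\infty$. Since $\Delta$ is locally finite, $|p_m|\to\infty$. As the cubes increase, each $A_0+C_m$ embeds in $\Delta$. Take for $A$ any $n$ points of $A_0$ which include $0$.
\end{proof}

Given a countable subgroup $L\subset\RR^d$, call a sequence $(t_m)$ \textbf{$L$-null} if $e_x(t_m)\to1$ for every $x\in L$. From now on $\delta=1/200$.

\begin{lemma}\label{L-bumps}
Let $u_j\to0$ in $L\setminus\{0\}$. There are polynomials $f_m$, an $L$-null sequence $(t_m)$ and non-zero vectors $v_m\to0$ such that
\begin{itemize}
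\item[(a)] $\spec f_m\subseteq B\cap C_N$ for some $N=N(m)$, and $|\check f_m|(\RR^d)\le1$;
\item[(b)] $\sum_m\sup_{t+B}|f_m|\le1+\delta$ for all $t$;
\item[(c)] $|f_m|\ge1-\delta$ on $t_m+B$;
\item[(d)] $|f_m(t_m+\tau)|\le|\cos(\pi v_m\cdot\tau)|$ for all $\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
Passing to a subsequence, assume $|u_{j+1}|\le|u_j|/6$. Let $L=\{x_1,x_2,\dots\}$ and $\eps_m=2^{-m}\delta/3$. We choose successive disjoint intervals of indices $J_m$ and points $t_m$, and set
\[
a_m=\prod_{j\in J_m}\frac{1+e_{u_j}}2\,,\qquad b_m=a_m(\cdot-t_m)\,,\qquad f_m=a_1\cdots a_{m-1}b_m\,.
\]
At step $m$, let $U_m$ be the set of $t$ with $|(a_1\cdots a_{m-1})(t)|>1-\delta/2$ and $|e_{x_i}(t)-1|<1/m$ for $i\le m$. It is a Bohr neighbourhood of $0$, hence relatively dense. Choose $J_m=[j_0,j_1]$ such that every ball of radius $1/(6|u_{j_0}|)$ meets $U_m$, and
\[
\pi\sum_{j\in J_m}|u_j|\le\eps_m\,,\qquad(3/4)^{\#J_m}\le\eps_m^2\,.
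\]
Any ball of radius $1/|u|$ contains a ball of radius $1/(6|u|)$ on which $|\cos(\pi u\cdot t)|\le1/2$. Applying this to $u_{j_1},\dots,u_{j_0}$ in turn, we find $t_m\in U_m$ with $|\cos(\pi u_j\cdot t_m)|\le1/2$ for all $j\in J_m$.

The sequence $(t_m)$ is $L$-null, and (a) and (d) hold with $v_m=u_{j_0}$. The functions $a_m,b_m$ are bounded by $1$ and are $\eps_m$-Lipschitz. As $b_m(t_m)=1$, this gives (c).

From $|\cos x\cos(x-y)|\le(1+|\cos y|)/2$ we get $|a_mb_m|\le\eps_m^2$, and so $|a_m|+|b_m|\le1+\eps_m$. Write $h^*=\sup_{t+B}|h|$. Then $a_m^*+b_m^*\le1+3\eps_m$, whence
\[
f_m^*\le a_1^*\cdots a_{m-1}^*(1-a_m^*)+3\eps_m\,.
\]
Summing over $m$ proves (b).
\end{proof}

\section{On norm almost periodicity and the Meyer property}

\begin{theorem}\label{T-NAP}
Let $\Lambda\subset\RR^d$ be an FLC Delone set which is not Meyer. There is a translation bounded positive definite measure on $\Lambda-\Lambda$ whose Fourier transform has a bounded density and is not norm almost periodic.
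\end{theorem}
\begin{proof}
Apply Lemma~\ref{L-cube} with $n=1$, and then Lemma~\ref{L-bumps}. Choose $p_m$ with $p_m+\spec f_m\subseteq\Delta$, $|p_1|\ge10$ and $|p_{m+1}|\ge|p_m|+10$. The function
\[
\mu=4+2\re\sum_me_{p_m}f_m
\]
is positive and bounded, by (b). By (a) and Lemma~\ref{L-limit}, it is the transform of a translation bounded measure on $\Delta=-\Delta$.

Take $\psi$ with $\check\psi$ smooth, supported in $2B$ and equal to $1$ on $B$. By \eqref{E-conv}, $\mu*(e_{p_m}\psi)=e_{p_m}f_m$. There is a constant $C$ with $|\nu*(e_p\psi)|\le C\|\nu\|$ for all $p$ and all translation bounded $\nu$. So if $\|T_\tau\mu-\mu\|<1/(4C)$, then (c) and (d) give
\[
|\cos(\pi v_m\cdot\tau)|\ge|f_m(t_m+\tau)|\ge1-\delta-\tfrac14>\tfrac12\qquad\text{for all }m\,.
\]
The set of such $\tau$ misses a ball of radius $1/(6|v_m|)$ for each $m$. Hence it is not relatively dense.
\end{proof}

\section{Positive definiteness and the Meyer property}

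We start with an obstruction. For a countable subgroup $L\subset\RR^d$ and a translation bounded measure $\mu$, put
\[
N_L(\mu)=\sup\sum_{i=1}^k\limsup_{m\to\infty}\int\varphi_i(s-t_{i,m})\dd|\mu|(s)\,.
\]
The supremum is over all $k$, all non-negative $\varphi_1,\dots,\varphi_k\in\Cc(\RR^d)$ with $\sum_i\varphi_i\le1_B$, and all $L$-null sequences $(t_{i,m})_m$.

\begin{lemma}\label{L-obstr}
Let $\gamma$ have locally finite support contained in $L$. If $\gamma$ is a linear combination of positive definite measures, with arbitrary supports, then $N_L(\widehat\gamma)<\infty$.
\end{lemma}
\begin{proof}
If $\gamma=\sum c_j\gamma_j$ with $\gamma_j$ positive definite, then $\rho=\sum|c_j|\gamma_j$ satisfies $|\widehat\gamma|\le\widehat\rho$.

Let $\cA\subseteq\cB$ be the uniform closure of the polynomials with spectrum in $L$. For $h=\widehat\kappa$ with $\kappa$ finite, put $\Pi h=\sum_{x\in L}\kappa(\{x\})e_x$. Then $g=\Pi h$ satisfies $M(gq)=M(hq)$ for all $q\in\cA$. Taking $q=\overline g|g|^{2n-2}$ and using H\"older's inequality, we get $M(|g|^{2n})^{1/2n}\le\|h\|_\infty$. Since $g$ is almost periodic, letting $n\to\infty$ gives $\|g\|_\infty\le\|h\|_\infty$. So $\Pi$ extends to a contractive projection of $\cB$ onto $\cA$. As $\Pi1=1$, it is positive. Consequently, if $g\in\cA$, $h\in\cB$ and $|g|\le h$, then $|g|\le\Pi h$.

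Write $\nu_\varphi(t)=\int\varphi(s-t)\dd\nu(s)$. For $\varphi\in\Cc(\RR^d)$, the functions $\widehat\gamma_\varphi$ and $\widehat\rho_\varphi$ are bounded and uniformly continuous. They are therefore uniform limits of their convolutions with normalised dilates of $\psi_0$, and \eqref{E-conv} shows that $\widehat\gamma_\varphi\in\cA$ and $\widehat\rho_\varphi\in\cB$. If $|\varphi'|\le\varphi$, then $|\widehat\gamma_{\varphi'}|\le\widehat\rho_\varphi$, and hence $|\widehat\gamma_{\varphi'}|\le\Pi\widehat\rho_\varphi$. The supremum over $\varphi'\in\Cc(\RR^d)$ gives $|\widehat\gamma|_\varphi\le\Pi\widehat\rho_\varphi$.

Along an $L$-null sequence, each function in $\cA$ converges to its value at $0$. So each sum in the definition of $N_L(\widehat\gamma)$ is at most
\[
\sum_i(\Pi\widehat\rho_{\varphi_i})(0)\le\bigl\|\widehat\rho_{\sum_i\varphi_i}\bigr\|_\infty\le\|\widehat\rho\|\,.\qedhere
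\]
\end{proof}

The next result allows an approximation, which will be needed in Section~\ref{S-FLC}.

\begin{proposition}\label{P-PD}
Let $E\subseteq L$ be locally finite and let $r_0>0$. Suppose that for each $n$ there are an $r_0$-separated $n$-point set $A\subseteq L$ and a sequence $u_j\to0$ in $L\setminus\{0\}$ with the following property. For each polynomial $H$ with spectrum in some $A+C_m$, each $\eps>0$ and each non-negative $\varphi\in\Cc(\RR^d)$, there are polynomials $W,h$ such that $\spec h$ embeds in $E$ and
\begin{equation}\label{E-approx}
|W|\le1\,,\quad\int\varphi|W|\ge\frac1{20}\int\varphi\,,\quad\|h-HW\|\le\eps\,,\quad\|\check h\|\le2\|\check H\|\,.
\end{equation}
Then $E$ carries a translation bounded Fourier transformable measure which is not a linear combination of positive definite measures.
\end{proposition}
\begin{proof}
Suppose not. The translation bounded Fourier transformable measures on $E$ form a Banach space under $\|\gamma\|+\|\widehat\gamma\|$, by Lemma~\ref{L-limit}. On this space $N_L(\widehat\gamma)$ is a supremum of continuous seminorms, and it is finite by Lemma~\ref{L-obstr}. The uniform boundedness principle gives
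\begin{equation}\label{E-BS}
N_L(\widehat\gamma)\le C(\|\gamma\|+\|\widehat\gamma\|)\,.
\end{equation}

Fix $n$, take $A$ and $(u_j)$, and let $f_m,t_m$ come from Lemma~\ref{L-bumps}. Put $P=n^{-1/2}\sum_{a\in A}e_a$, so that $|P|\le P(0)=\sqrt n$. We have
\[
|P|^2*\psi_0\le n^{-1}\#\{(a,a')\in A^2:|a-a'|\le1\}\,.
\]
Hence $\|P\|,\|\check P\|\le C_0$, where $C_0$ depends only on $r_0$ and $d$. A fine partition of unity gives non-negative $\varphi_1,\dots,\varphi_k\in\Cc(\RR^d)$ and points $\theta_i$ with
\[
\sum_i\varphi_i\le1_B\,,\quad\sum_i\int\varphi_i\ge\tfrac12\vol(B)\,,\quad|P(s-\theta_i)|\ge\tfrac12\sqrt n\ \text{ on }\supp\varphi_i\,.
\]

For $m\equiv i\pmod k$, let $W_m,h_m$ satisfy \eqref{E-approx} for
\[
H_m=f_m\,P(\cdot-t_m-\theta_i)\,,\qquad\eps=2^{-m}/k\,,\qquad\varphi=\varphi_i(\cdot-t_m)\,.
\]
Choose $p_m$ so that the sets $p_m+\spec h_m$ lie in $E$ and have mutual distances greater than $2$. By (b), the series $\mu=\sum_me_{p_m}h_m$ converges in $L^1_{\rm loc}$, and its partial sums have norm at most $2C_0+1$. By (a) and Lemma~\ref{L-limit}, $\mu=\widehat\gamma$ for a measure $\gamma$ on $E$ with $\|\gamma\|\le2C_0$.

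On $t_m+B$ we have $\sum_{l\ne m}|f_l|\le2\delta$, by (b) and (c). Thus, for $m\equiv i\pmod k$,
\[
\int\varphi_i(s-t_m)|\mu(s)|\dd s\ge\Bigl(\frac{1-\delta}{40}-2\delta\Bigr)\sqrt n\int\varphi_i-\frac1k\ge\frac{\sqrt n}{100}\int\varphi_i-\frac1k\,.
\]
So $N_L(\mu)\ge\sqrt n\,\vol(B)/200-1$. For large $n$ this contradicts \eqref{E-BS}.
\end{proof}

\begin{theorem}\label{T-PD}
Let $\Lambda\subset\RR^d$ be an FLC Delone set which is not Meyer. There is a translation bounded Fourier transformable measure on $\Lambda-\Lambda$ which is not a linear combination of positive definite measures.
\end{theorem}
\begin{proof}
By Lemma~\ref{L-cube}, Proposition~\ref{P-PD} applies with $W=1$ and $h=H$.
\end{proof}

\section{Riesz products and the generalized Eberlein decomposition}

We need Riesz products with variable coefficients. The proof of part (ii) below is the classical orthogonality argument, compare Peyri\`ere \cite{Pey}.

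\begin{lemma}\label{L-Riesz}
Let $g_n$ be polynomials with $|g_n|\le1$, and let $\lambda_n\in\RR^d$ satisfy
\begin{equation}\label{E-lac}
|\lambda_n|\ge3(n+\deg g_n+r_{n-1})\,,\qquad\text{where } r_n=\sum_{j\le n}(|\lambda_j|+\deg g_j)\,.
\end{equation}
Put $P_n=\prod_{j\le n}(1+\re(e_{\lambda_j}g_j))$. Then $\check P_n$ converges vaguely to a positive definite measure. Its transform $\mu=\lim P_n$ satisfies $\mu*\psi_0=1$, and
\begin{itemize}
\item[(i)] $\mu$ is absolutely continuous on any open set where $\sum|g_n|$ converges locally uniformly;
\item[(ii)] $\sum|g_n|^2/n<\infty$ almost everywhere with respect to $\mu_{ac}$.
\end{itemize}
\end{lemma}
\begin{proof}
The frequencies of $P_n-P_{n-1}$ have length at least $3n$. So $\check P_n$ stabilises on compact sets, and $P_n*\psi_0=1$. As $P_n\ge0$, we get $\|P_n\|\le1/\min_B\psi_0$, and Lemma~\ref{L-limit} applies. In case (i), the product converges locally uniformly.

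For (ii), put $X_n=e_{\lambda_n}g_n$ and $Y_n=X_n-|g_n|^2/2$. Note that
\[
Y_n(1+\re X_n)=X_n+\tfrac12X_n^2-\tfrac12|g_n|^2\re X_n\,.
\]
For $m<n<k$, this identity and \eqref{E-lac} show that the spectra of
\[
X_n\overline{X_m}\,,\qquad Y_n\overline{Y_m}P_n\,,\qquad Y_n\overline{Y_m}(P_k-P_{k-1})
\]
miss $B$. So the $X_n$ are orthogonal in $L^2(\psi_0\dd t)$, and the $Y_n$ are orthogonal in $L^2(\psi_0\mu)$. Both sequences are uniformly bounded. Hence, along one subsequence, the partial sums of $\sum X_n/n$ converge Lebesgue almost everywhere and those of $\sum Y_n/n$ converge $\mu$-almost everywhere. Subtracting gives (ii).
\end{proof}

\begin{theorem}\label{T-rec}
Let $\Lambda\subset\RR^d$ be a recurrent FLC Delone set which is not Meyer. There is a positive and positive definite, hence translation bounded, measure on $\Lambda-\Lambda$ which has no generalized Eberlein decomposition into translation bounded measures.
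\end{theorem}
\begin{proof}
Take $(u_j)$ from Lemma~\ref{L-cube}. The Rudin--Shapiro recursion
\[
Q_0=Q_0'=1\,,\qquad Q_j=Q_{j-1}+e_{u_j}Q'_{j-1}\,,\qquad Q_j'=Q_{j-1}-e_{u_j}Q'_{j-1}
\]
gives $|Q_m|^2+|Q_m'|^2=2^{m+1}$, and $Q_m$ has coefficients $\pm1$ on $C_m$. Choose $p_n$ so that the sets $\pm(p_n+C_{4n-1})$, $n\ge1$, are pairwise disjoint subsets of $\Delta\setminus\{0\}$. Put $q_n=4^{-n}\re(e_{p_n}Q_{4n-1})$. Then
\begin{equation}\label{E-RS}
|q_n|\le1\,,\qquad|\check q_n|\bigl(\pm(p_n+C_{4n-1})\bigr)=4^{n-1}\quad\text{for each sign}\,.
\end{equation}

Fix $n$ and put $\eta=2\cdot4^{-n}$. Let $q_n^+$ be the transform of $|\check q_n|$. It is real, and $|\eta q_n^+|\le1$. By recurrence, each finite $S\subseteq\Delta$ satisfies $S+\{0,\pm\lambda\}\subseteq\Delta$ for arbitrarily large $\lambda$. We can therefore choose $\lambda_j$, satisfying \eqref{E-lac} for constant $g_j$, with
\[
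(\spec q_n\cup\{0\})+\{0,\pm\lambda_1\}+\dots+\{0,\pm\lambda_j\}\subseteq\Delta\qquad\text{for all }j\,.
\]
For $c\in\{\eta,1\}$, let $R_c=\widehat{\rho_c}$ be the measure from Lemma~\ref{L-Riesz} with all $g_j=c$. It is singular by (ii). The atom of $\rho_c$ at $\sum\epsilon_j\lambda_j$, where $\epsilon_j\in\{0,\pm1\}$, equals $(c/2)^{\sum|\epsilon_j|}$. Hence $0\le\rho_\eta-\delta_0\le\eta\rho_1$. It follows that
\[
\gamma_n=\delta_0+\rho_\eta+\rho_1+\check q_n*(\rho_\eta-\delta_0)+\eta|\check q_n|*\rho_1
\]
is a positive measure on $\Delta$, with atoms at most $5$. Its transform
\[
\widehat{\gamma_n}=(1-q_n)+(1+q_n)R_\eta+(1+\eta q_n^+)R_1
\]
is positive, with norm bounded independently of $n$.

So $\gamma=\sum_n2^{-n}\gamma_n$ is positive and positive definite, and $(\widehat\gamma)_{ac}=1-\sum_n2^{-n}q_n$. This is the transform of $\delta_0-\sum_n2^{-n}\check q_n$. The cubes are uniformly bounded, so by \eqref{E-RS} this last measure is not translation bounded.
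\end{proof}

To rule out every decomposition, we make the spectral type change across a hyperplane.

\begin{lemma}\label{L-half}
Let $\xi$ be a unit vector. Let $\mu\ge0$ satisfy $\mu*\psi_0=1$, and let it be absolutely continuous on $\{\xi\cdot t<0\}$ and singular on $\{\xi\cdot t>0\}$. If $F$ is a $\|\cdot\|$-limit of polynomials, then $(\mu+F)_{ac}$ is neither strongly almost periodic nor the Fourier transform of a measure.
\end{lemma}
\begin{proof}
In either case $(\mu+F)_{ac}*\psi_0$ would lie in $\cB$. Since $F*\psi_0\in\cB$, so would $\mu_{ac}*\psi_0$. But this function tends uniformly to $1$ as $\xi\cdot t\to-\infty$ and to $0$ as $\xi\cdot t\to+\infty$. It has no uniform mean.
\end{proof}

Fix a Schwartz function $f$ on $\RR$ with $f=0$ on $(-\infty,0]$, $f>0$ on $(0,\infty)$ and $\|\check f\|_1<1$. Riemann sums for $f=\int\check f(x)e_x\dd x$ give polynomials $F_n$ with
\begin{equation}\label{E-Fn}
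\spec F_n\subset\ZZ[\sqrt2]\,,\qquad|\check F_n|(\RR)\le1\,,\qquad|F_n-f|\le2^{-n}\ \text{ on }[-n,n]\,.
\end{equation}

\begin{proposition}\label{P-thick}
Let $\Delta=-\Delta\ni0$ be locally finite, and let $\xi$ be a unit vector. Suppose that for all finite $S\subseteq\Delta$, $u\in\RR\xi$ and $\eps>0$ there is $u'$ with $|u'-u|<\eps$ such that $S+\{0,u'\}$ embeds in $\Delta$. Then $\Delta$ carries a translation bounded positive definite measure with no generalized Eberlein decomposition.
\end{proposition}
\begin{proof}
We build a product as in Lemma~\ref{L-Riesz}. Suppose that $\spec P_{n-1}\subseteq\Delta$, and write $F_n=\sum_ac_ae_a$. Applying the hypothesis once for each $a$, we find $u_a$ arbitrarily close to $a\xi$ such that $\spec P_{n-1}+\sum_a\{0,u_a\}$ embeds in $\Delta$. We may thus arrange that $g_n=\sum_ac_ae_{u_a}$ satisfies $|g_n(t)-f(\xi\cdot t)|\le2^{1-n}$ on $nB$. Choose $\lambda_n$ with \eqref{E-lac} and $\lambda_n+\spec P_{n-1}+\spec g_n\subseteq\Delta$. By symmetry, $\spec P_n\subseteq\Delta$.

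The measure $\check P_n$ consists of $\check P_{n-1}$ and two pieces of norm at most $\|\check P_{n-1}\|/2$, at mutual distances greater than $2$. So the limit is translation bounded. Its transform satisfies the hypotheses of Lemma~\ref{L-half}, by Lemma~\ref{L-Riesz}(i) and (ii).
\end{proof}

We use two results from dynamics. A repetitive FLC Delone set in $\RR^d$ is topologically conjugate to a Meyer set if and only if its hull has $d$ linearly independent topological eigenvalues \cite[Thm.~1.1]{KS}. For a minimal action of $\RR^d$ on a compact metric space, two points $\omega,\omega'$ which no continuous eigenfunction separates are regionally proximal \cite[Ch.~9]{Aus}. This means that there are $\omega_k\to\omega$, $\omega_k'\to\omega'$ and $z_k\in\RR^d$ such that $\omega_k-z_k$ and $\omega_k'-z_k$ have a common limit.

\begin{theorem}\label{T-conj}
Let $\Lambda\subset\RR^d$ be a repetitive FLC Delone set which is not topologically conjugate to a Meyer set. There is a translation bounded positive definite measure on $\Lambda-\Lambda$ with no generalized Eberlein decomposition.
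\end{theorem}
\begin{proof}
Let $\xi$ be a unit vector orthogonal to all topological eigenvalues. We verify the hypothesis of Proposition~\ref{P-thick}. Given $S,u,\eps$, choose a finite $Y\subset\Lambda$ with $S\subseteq Y-Y$. Let $U$ be the open set of elements of the hull which contain $Y+x$ for some $|x|<\eps/4$.

No continuous eigenfunction separates $\Lambda$ from $\Lambda+u$, so these points are regionally proximal. By minimality, after adding a constant to the $z_k$, the common limit lies in $U$. For large $k$ we obtain $\omega,\omega'$ in the hull, a vector $z$, and $x_1,\dots,x_4$ of length less than $\eps/4$, with
\[
Y+\{x_1,\ z+x_2\}\subseteq\omega\,,\qquad Y+\{u+x_3,\ z+x_4\}\subseteq\omega'\,.
\]
The difference sets of $\omega$ and $\omega'$ lie in $\Delta$. So $\Delta$ contains $S+z+x_2-x_1$ and $S+z-u+x_4-x_3$. Together these form a translate of $S+\{0,u'\}$ with $|u'-u|<\eps$. By repetitivity, this set embeds in $\Delta$.
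\end{proof}

\section{On measures with support of finite local complexity}\label{S-FLC}

In this section $d=1$, $L=\ZZ[\sqrt2]$ and $\theta=1+\sqrt2$. Call $a+b\sqrt2\in L$ \textbf{$k$-large} if $a,b\ge k$. Call a subset of $L$ \textbf{$k$-sparse} if the distance between any two of its points is $k$-large.

\begin{lemma}\label{L-disjoint}
For all $m\ge1$ and $0<\eps<1$ there are $1$-periodic polynomials $w,w_1,\dots,w_m$ such that $w_1,\dots,w_m$ have pairwise disjoint spectra and
\[
|w|\le1\,,\qquad\int_0^1|w|^2\ge\frac1{18}\,,\qquad\int_0^1|w-w_j|<\eps\quad(1\le j\le m)\,.
\]
\end{lemma}
\begin{proof}
All norms in this proof are taken on $[0,1]$. For $N\ge1$ and $z\in\CC$, write
\[
\Phi_z(t)=\prod_{j=1}^N\bigl(1+zN^{-1/2}\cos(2\pi3^jt)\bigr)=\sum_{k\ge0}z^k\sigma_k(t)\,.
\]
The $\sigma_k$ have disjoint spectra, and $\|\sigma_k\|_2^2=\binom Nk(2N)^{-k}\le1/k!$. For $0\le z\le\sqrt N$ we have $\Phi_z\ge0$, so $\|\Phi_z\|_1=1$. For the imaginary unit $i$ we have $|\Phi_i|\le(1+1/N)^{N/2}<2$. Thus $w=(\Phi_i-1)/3$ satisfies $|w|\le1$ and $\|w\|_2^2\ge\|\sigma_1\|_2^2/9=1/18$.

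We claim that for each $n\ge1$ there is $n'>n$ such that, for all large $N$, the function $w$ is at $L^1$-distance less than $\eps$ from the span of $\{\sigma_k:n<k\le n'\}$. Applying the claim $m$ times and then choosing $N$ proves the lemma.

The Vandermonde system
\[
\sum_{l=1}^nc_l\,l^k=(i/R)^k\qquad(1\le k\le n)
\]
has a unique solution, which tends to $0$ as $R\to\infty$. Fix $R\ge1$ with $\sum|c_l|\le\eps/2$. Then
\[
v=w-\frac13\sum_{l=1}^nc_l(\Phi_{lR}-1)=\sum_{k>n}\beta_k\sigma_k\,,\qquad|\beta_k|\le(nR)^k\,,
\]
and $\|v-w\|_1\le\eps/3$ for $N\ge(nR)^2$. Choose $n'$ with $\sum_{k>n'}(nR)^{2k}/k!<\eps^2/4$. It does not depend on $N$, and dropping the terms $k>n'$ changes $v$ by less than $\eps/2$ in $L^2$.
\end{proof}

\begin{lemma}\label{L-sparse}
Let $H$ be a polynomial with spectrum in $L$, let $\eps>0$ and let $k\ge1$. There is a $1$-periodic polynomial $w$, with $|w|\le1$ and $\int_0^1|w|^2\ge1/18$, such that the following holds for all large integers $M$. With $W(t)=w(M\theta t)$, there are polynomials $h,D$ such that $\spec h$ is $k$-sparse, $\spec D\subset M\theta\ZZ$, and
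\[
|h-HW|\le D\,,\qquad\|D\|\le\eps\,,\qquad\|\check h\|\le2\|\check H\|\,.
\]
\end{lemma}
\begin{proof}
Write $H=\sum_{j=1}^mc_je_{x_j}$ with distinct $x_j$. By Lemma~\ref{L-disjoint} we can make the mean of $\sum_j|c_j||w-w_j|$ less than $\eps/3$. This continuous function is dominated by a $1$-periodic polynomial $D_0$ of mean less than $\eps/3$. Put
\[
D(t)=D_0(M\theta t)\,,\qquad h(t)=\sum_jc_je_{x_j}(t)w_j(M\theta t)\,.
\]
Then $|h-HW|\le D$ and $\|D\|\le\eps$. The frequencies of $h$ are $x_j+lM\theta$ with $l\in\spec w_j$, and no integer $l$ is used twice. So $\spec h$ is $k$-sparse for large $M$. In particular, its gaps exceed $2$. Since $\int_0^1|w_j|\le2$, the coefficients of $h$ have modulus at most $2\max|c_j|$. This gives the last inequality.
\end{proof}

\begin{theorem}\label{T-FLC}
There is a Delone set $\Gamma\subset\RR$, all of whose gaps equal $1$ or $\sqrt2$, with the following properties.
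\begin{itemize}
\item[(i)] $\Gamma$ carries a positive definite measure $\gamma$ with no generalized Eberlein decomposition. The measure $\widehat\gamma$ is not norm almost periodic, and $(\widehat\gamma)_{sc}$ is non-zero and supported in $[0,\infty)$. Moreover, the gaps of $\supp(\gamma)$ tend to infinity.
\item[(ii)] $\Gamma$ carries a Fourier transformable measure which is not a linear combination of positive definite measures.
\end{itemize}
\end{theorem}
\begin{proof}
\textbf{(i)} Start with $P_0=Q_0=1$ and $S_0=\{0\}$. At step $n$, apply Lemma~\ref{L-sparse} with $H=P_{n-1}F_n$, $\eps=2^{-n}$ and $k=n$, where $F_n$ is as in \eqref{E-Fn}. We obtain $w_n$ and, for a large integer $M_n$, polynomials $W_n,h_n,D_n$. For a large $\lambda_n\in\theta\ZZ$, put $g_n=F_nW_n$ and
\begin{align*}
P_n&=P_{n-1}\bigl(1+\re(e_{\lambda_n}g_n)\bigr)\,,\\
Q_n&=Q_{n-1}+D_n+\re(e_{\lambda_n}h_n)\,,\\
S_n&=S_{n-1}\cup\{\pm M_n\theta\}\cup\spec D_n\cup\pm(\lambda_n+\spec h_n)\,.
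\end{align*}
Choosing first $M_n$ and then $\lambda_n$ large enough, we ensure three conditions: \eqref{E-lac} holds; $M_n\theta>1+2\deg W_j$ for $j<n$; and any two points of $S_n$, not both in $S_{n-1}$, are at an $n$-large distance.

The set $S=\bigcup S_n$ is $1$-sparse and unbounded in both directions. For each $n$, all but finitely many of its gaps are $n$-large. We can therefore tile the gaps by intervals of lengths $1$ and $\sqrt2$, in such a way that every finite word in these two tiles occurs infinitely often. Let $\Gamma\supset S$ be the set of endpoints. Every finite $1$-sparse set embeds in $\Gamma$.

We have $Q_n=P_n+\sum_{j\le n}E_j$, where
\[
E_j=D_j+\re\bigl(e_{\lambda_j}(h_j-P_{j-1}g_j)\bigr)\,,\qquad0\le E_j\le2D_j\,.
\]
So $Q_n\ge0$, and $F=\sum_jE_j$ converges in norm. The measures $\check Q_n$ are supported in $S$. On compact sets they stabilise, except for the atom at $0$, which converges. By Lemmas~\ref{L-limit} and~\ref{L-Riesz}, the limit $\gamma$ is positive definite, with $\widehat\gamma=\mu+F$ and $\mu=\lim P_n$.

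On $[-n,0]$ we have $|g_n|\le2^{-n}$, so $\mu$ is absolutely continuous on $(-\infty,0)$. The functions $Z_n=|W_n|^2-\int_0^1|w_n|^2$ are bounded by $1$, and are orthogonal in $L^2(\psi_0\dd t)$ by the choice of $M_n$. So a subsequence of the partial sums of $\sum Z_n/n$ converges almost everywhere. Hence $\sum|W_n|^2/n=\infty$ almost everywhere. As $F_n\to f>0$ on $(0,\infty)$, Lemma~\ref{L-Riesz}(ii) shows that $\mu$ is singular there.

By Lemma~\ref{L-half}, $\gamma$ has no generalized Eberlein decomposition and $(\widehat\gamma)_{ac}$ is not strongly almost periodic. Thus $\widehat\gamma$ is not norm almost periodic. The singular part of $\widehat\gamma$ is supported in $[0,\infty)$, and it is non-zero because $\mu*\psi_0=1$.

It remains to exclude atoms of $\widehat\gamma$. By \eqref{E-conv} with $\psi=e_x\psi_0$, the atoms $\gamma(\{x\})$ are bounded. Since $S$ has density zero, all Fourier--Bohr coefficients of $\gamma$ vanish. These coefficients are the atoms of $\widehat\gamma$ \cite[Thm.~4.10.14]{MoSt}.

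\textbf{(ii)} Apply Proposition~\ref{P-PD} with $E=\Gamma$, $A=\{1,\dots,n\}$ and $u_j=(\sqrt2-1)^j$. Lemma~\ref{L-sparse} with $k=1$ provides \eqref{E-approx}, because
\[
\lim_{M\to\infty}\int\varphi(t)|w(M\theta t)|\dd t=\int\varphi\cdot\int_0^1|w|\ge\frac1{18}\int\varphi\,.\qedhere
\]
\end{proof}

\section{Applications}

Combining our results with those of \cite{NS20}, we obtain the announced characterisation.

\begin{theorem}\label{T-main}
Let $\Lambda\subset\RR^d$ be a Delone set of finite local complexity. The following are equivalent.
\begin{itemize}
\item[(i)] $\Lambda$ is a Meyer set.
\item[(ii)] Every Fourier transformable measure on $\Lambda-\Lambda$ has a norm almost periodic transform.
\item[(iii)] For every translation bounded positive definite measure $\gamma$ on $\Lambda-\Lambda$, the measure $(\widehat\gamma)_{ac}$ is norm almost periodic.
\item[(iv)] Every translation bounded Fourier transformable measure on $\Lambda-\Lambda$ is a linear combination of positive definite measures.
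\end{itemize}
If $\Lambda$ is recurrent, in particular if it is repetitive, they are also equivalent to each of the following.
\begin{itemize}
\item[(v)] Every Fourier transformable measure on $\Lambda-\Lambda$ has a generalized Eberlein decomposition into translation bounded measures.
\item[(vi)] Every positive and positive definite measure on $\Lambda-\Lambda$ has such a decomposition.
\end{itemize}
\end{theorem}
\begin{proof}
If (i) holds, then $\Lambda-\Lambda$ is a Meyer set. So (ii) and (iv) follow from \cite[Thms.~7.1 and~8.5]{NS20}, and (v) follows from Corollary~\ref{C-deformed}. Clearly (ii) implies (iii), and (v) implies (vi). Each of (iii), (iv) and (vi) implies (i), by Theorems~\ref{T-NAP}, \ref{T-PD} and~\ref{T-rec} respectively.
\end{proof}

For tilings of the line by two intervals, neither recurrence nor translation boundedness is needed.

\begin{corollary}\label{C-two}
Let $\Lambda\subset\RR$ be a Delone set whose gaps take two values $a,b$. Then $\Lambda$ is Meyer if and only if every positive definite measure on $\Lambda-\Lambda$ has a generalized Eberlein decomposition.
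\end{corollary}
\begin{proof}
One direction is contained in Corollary~\ref{C-deformed}. Suppose that $\Lambda$ is not Meyer, so that $a/b$ is irrational. The possible numbers of gaps $b$ among $n$ consecutive gaps form an interval of integers $I_n$. Its endpoints move by at most $1$ from $n$ to $n+1$. If the lengths of the $I_n$ were bounded, comparing each difference with the one spanning the same number of gaps from a fixed point would give $\Lambda-\Lambda\subseteq\Lambda+F$ with $F$ finite. So $\{(n,k):k\in I_n\}$ contains arbitrarily large squares. Since $na+k(b-a)\in\Lambda-\Lambda$ for $k\in I_n$, every finite subset of the dense group $\ZZ a+\ZZ b$ embeds in $\Lambda-\Lambda$. Now Proposition~\ref{P-thick} applies.
\end{proof}

\begin{remark}\label{R-open}
Two cases are not decided here. We do not know whether recurrence can be dropped in Theorem~\ref{T-main}(v) and (vi). We also do not know whether translation boundedness can be dropped there for repetitive $\Lambda$. By Theorem~\ref{T-conj}, the second question concerns only sets which are topologically conjugate to a Meyer set without being Meyer. Such sets exist \cite{KS}.
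\end{remark}

\begin{remark}
Like the theorem of \cite{NS20}, our results concern all Fourier transformable measures with a given support. We do not claim that the measures constructed above are autocorrelations of $\Lambda$.
\end{remark}

\end{document}
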